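\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem~\ref{thm:taylor}}
\newtheorem*{thmB}{Theorem~\ref{thm:bipartite}}
\newtheorem*{thmC}{Theorem~\ref{thm:equality}}

\theoremstyle{remark}
\newtheorem{discussion}[thm]{Discussion}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\ext}{Ext}
\newcommand{\cC}{\mathcal C}

\title{Short Proofs of Multiplicity Bounds for Quadratic Monomial Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, elementary proofs of Kummini's multiplicity bounds: the Taylor
bound for ideals generated by quadratic monomials, and the
Herzog-Huneke-Srinivasan bound for edge ideals of bipartite graphs. Both are
obtained by counting minimum vertex covers, the first with Hall's theorem and
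the second with the theorems of K\"onig and Dilworth. The second count also
identifies the bipartite graphs that attain the bound.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix a field $\Bbbk$ and a finite set $V$ of variables, and give $R=\Bbbk[V]$
the standard grading. For a non-zero proper homogeneous ideal $I$, write
$c=\height I$ and let $e(R/I)$ be the multiplicity. Let $\mathbb F_\bullet$ be
the minimal graded free resolution of $R/I$, and $M_l$ the largest degree of a
basis element of $\mathbb F_l$. The resolution is \emph{pure} if each
$\mathbb F_l$ is generated in a single degree. The upper bound in the
multiplicity conjecture of Herzog-Huneke-Srinivasan~\cite{HS98} reads
\begin{equation}
\label{eq:HHS}
e(R/I)\leq \frac{M_1M_2\cdots M_c}{c!}. \tag{HHS}
\end{equation}

A monomial ideal also has a Taylor resolution~\cite[Exercise~17.11]{Eis}. Its
$l$th module has a basis indexed by the sets of $l$ minimal monomial
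generators of $I$, and the multidegree of a basis element is the least common
multiple of the corresponding set. Let $T_l$ be the largest degree of such a
least common multiple. Since $T_l\geq M_l$, the following bound, proposed by
Herzog-Srinivasan~\cite{HS04}, is a relaxation of~\eqref{eq:HHS}:
\begin{equation}
\label{eq:TB}
e(R/I)\leq \frac{T_1T_2\cdots T_c}{c!}. \tag{TB}
\end{equation}

The aim of this paper is to simplify the proofs of the three main theorems of
Kummini~\cite{Kum}. The first was also found by Goff~\cite{Goff}.

\begin{thm}
\label{thm:taylor}
Every ideal generated by quadratic monomials satisfies~\eqref{eq:TB}.
\end{thm}

The \emph{edge ideal} of a simple graph $G$ on $V$ is generated by the
products $xy$ of adjacent vertices. A \emph{cover} of $G$ is a set of vertices
that meets every edge. A \emph{matching} is a set of pairwise disjoint edges;
it is \emph{induced} if $G$ has no further edge between its vertices. For
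$A\subseteq V$, we let $N(A)$ be the set of vertices with a neighbour in $A$.

\begin{thm}
\label{thm:bipartite}
The edge ideal of every bipartite graph satisfies~\eqref{eq:HHS}.
\end{thm}

\begin{thm}
\label{thm:equality}
Suppose that the edge ideal $I$ of a bipartite graph attains the
bound~\eqref{eq:HHS}. Then, with suitable names for the variables, either
\begin{enumerate}
\item[(a)] $I=(x_1y_1,\dots,x_cy_c)$, a complete intersection, or
\item[(b)] $I=(x_iy_j : 1\leq i\leq j\leq c)$, and $\reg R/I=1$.
\end{enumerate}
In both cases $R/I$ is Cohen-Macaulay and its resolution is pure.
\end{thm}

The multiplicity conjecture has since been settled for all homogeneous ideals
by Eisenbud-Schreyer~\cite{ES} and Boij-S\"oderberg~\cite{BS}. That proof
rests on the description of the cone of Betti tables, which requires the
construction of pure resolutions and of supernatural vector bundles. Nothing
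from that theory is used here.

Kummini and Goff prove Theorem~\ref{thm:taylor} by a double count when
$T_c=|V|$, and otherwise by splitting at a vertex and estimating the
resulting products. (Goff traces the double count to
Novik-Swartz~\cite{NS}.) We observe that the double count alone always
suffices, if it is taken over the vertices that lie in some minimum cover. The
reason is a known matching property of maximum independent
sets~\cite{BGL,LM}, which we reprove.

For Theorem~\ref{thm:bipartite} we keep two ideas from~\cite{Kum}: ordering
the edges of a maximum matching, which goes back to Herzog-Hibi~\cite{HH05} in
the Cohen-Macaulay case, and bounding $M_l$ from below by induced matchings.
Kummini goes on to reduce to perfectly matched and then to Cohen-Macaulay
graphs, computes the regularity of the latter, and counts antichains by an
induction that needs a delicate numerical lemma. We replace all of these steps
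by one chain decomposition. Bounding the number of filters of a poset through
a chain decomposition is a familiar device; the point here is that the
resulting product is dominated by $\prod_l (M_l/l)$ factor by factor.

Section~\ref{sec:prelims} collects the textbook facts that we need and proves
the lower bound on $M_l$. Theorems~\ref{thm:taylor}, \ref{thm:bipartite}
and~\ref{thm:equality} are proved in Sections~\ref{sec:taylor},
\ref{sec:bipartite} and~\ref{sec:pure}, respectively.

\section{Preliminary Remarks}
\label{sec:prelims}

Replacing each generator $x^2$ of a quadratic monomial ideal by $xx'$, with
$x'$ a new variable, plainly preserves every $T_l$. This operation,
polarization, also preserves height and
multiplicity~\cite[Corollary~1.6.3]{HH11}. So from now on $I$ is the edge
ideal of a graph $G$.

Let $\cC(G)$ be the set of covers of $G$ of minimum size. The ideal $I$ is
radical, and its minimal primes are generated by the inclusion-minimal covers.
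Hence the members of $\cC(G)$ have $c$ elements, and
\[
e(R/I)=|\cC(G)|.
\]

We use three classical theorems on finite graphs and posets;
see~\cite[Chapter~2]{Die}.
\begin{itemize}
\item (Hall) If $X$ is one side of a bipartite graph and $|N(A)|\geq|A|$ for
all $A\subseteq X$, then some matching contains every vertex of $X$.
\item (K\"onig) A bipartite graph whose minimum covers have $c$ elements has a
matching with $c$ edges.
\item (Dilworth) A poset whose antichains have at most $r$ elements can be
partitioned into at most $r$ chains.
\end{itemize}

Let $r$ be the largest number of edges in an induced matching of $G$; thus
$1\leq r\leq c$. The next lemma is in~\cite[Section~4]{Kum}, and its two
halves can be found in~\cite{Kat} and~\cite{HZ}. We include a direct proof.

\begin{lemma}
\label{lem:shifts}
For $1\leq l\leq c$, we have $M_l\geq\min\{2l,\,l+r\}$.
\end{lemma}

\begin{proof}
For $l\leq r$, let $\sigma$ be the product of the edges of an induced matching
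of size $l$. No other edge divides $\sigma$, so the Taylor resolution has
exactly one basis element of multidegree $\sigma$, and it lies in homological
degree $l$. Thus $\tor_l^R(\Bbbk,R/I)_\sigma\neq0$, and $M_l\geq2l$.

It remains to show that $M_{l+1}>M_l$ for $1\leq l<c$. Let $\mathfrak m=(V)$,
and choose a basis element of degree $-M_l$ in the dual module
$\mathbb F_l^*$. By minimality it is not a boundary of $\mathbb F_\bullet^*$.
Since $\ext^l_R(R/I,R)=0$ for $l<c$, it is not a cycle either. Its image is
therefore a non-zero element of $\mathfrak m\mathbb F_{l+1}^*$ of degree
$-M_l$, which forces $-M_l\geq1-M_{l+1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:taylor}}
\label{sec:taylor}

For any graph $G$, let $T_l(G)$ be the largest number of vertices in a union
of at most $l$ edges. This equals $T_l$ for $l\leq c$, and it cannot increase
on passing to a subgraph. The matching constructed in the following proof is
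that of Boros-Golumbic-Levit~\cite{BGL}; see also~\cite{LM}.

\begin{lemma}
\label{lem:union}
The union $U$ of all minimum covers of $G$ has at most $T_c(G)$ elements.
\end{lemma}

\begin{proof}
Fix $C\in\cC(G)$. All neighbours of $U\setminus C$ lie in $C$. We claim that
$|N(A)|\geq|A|$ for every $A\subseteq U\setminus C$. If not, take a minimal
$A$ with $|N(A)|<|A|$. Some $D\in\cC(G)$ meets $A$; put $B=A\setminus D$. Then
$|N(B)|\geq|B|$ by the minimality of $A$, and $N(B)\subseteq D$ because $D$ is
a cover that misses $B$. Hence
\[
|N(A)\setminus D|\leq|N(A)|-|N(B)|<|A|-|B|=|A\cap D|.
\]
Deleting $A\cap D$ from $D$ and adding $N(A)\setminus D$ thus gives a smaller
set. It contains $N(A)$ and $D\setminus A$, so it is still a cover. This
contradiction proves the claim.

By Hall's theorem, $U\setminus C$ can be matched into $C$. At each unmatched
vertex of $C$ add any one edge; there is one, as $C$ is a minimum cover. We
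now have at most $c$ edges, and their union contains $U$.
\end{proof}

\begin{thmA}
Every ideal generated by quadratic monomials satisfies~\eqref{eq:TB}.
\end{thmA}

\begin{proof}
We show that $c!\,|\cC(G)|\leq T_1(G)\cdots T_c(G)$ by induction on $c$. For
$c=0$ both sides are $1$. Let $c\geq1$. For $x\in U$, the minimum covers of
$G-x$ are the sets $C\setminus\{x\}$ with $x\in C\in\cC(G)$, and they have
$c-1$ elements. Counting the pairs $(x,C)$ with $x\in C\in\cC(G)$, we get
\[
c!\,|\cC(G)|=\sum_{x\in U}(c-1)!\,|\cC(G-x)|
\leq|U|\,T_1(G)\cdots T_{c-1}(G).
\]
Now apply Lemma~\ref{lem:union}.
\end{proof}

\section{Bipartite Graphs}
\label{sec:bipartite}

For the rest of the paper $G$ is bipartite.

\begin{discussion}[Ordering a matching]
\label{disc:order}
By K\"onig's theorem, $G$ has a matching $x_1y_1,\dots,x_cy_c$, which we label
so that all the $x_i$ lie on the same side. A minimum cover has $c$ elements,
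so it consists of exactly one vertex from each of these edges. Put
\[
S_i=\{C\in\cC(G):y_i\in C\},
\]
and partially order $\{1,\dots,c\}$ by declaring $i\prec j$ if
$S_i\subsetneq S_j$, or if $S_i=S_j$ and $i<j$.

If $x_iy_j$ is an edge, then $S_i\subseteq S_j$: a minimum cover that contains
$y_i$ omits $x_i$, and so contains $y_j$. Hence the edges $x_iy_i$ indexed by
an antichain form an induced matching. By Dilworth's theorem, $\{1,\dots,c\}$
is a disjoint union of chains $P_1,\dots,P_s$ with $s\leq r$.
\end{discussion}

\begin{thmB}
The edge ideal of every bipartite graph satisfies~\eqref{eq:HHS}.
\end{thmB}

\begin{proof}
A minimum cover $C$ is determined by the set $\{i:y_i\in C\}$. This set meets
each chain $P_t$ in a final segment, possibly empty, for which there are
$|P_t|+1$ possibilities. Therefore
\begin{equation}
\label{eq:count}
e(R/I)\leq\prod_{t=1}^s\bigl(|P_t|+1\bigr)
=\prod_{t=1}^s\prod_{h=1}^{|P_t|}\Bigl(1+\frac1h\Bigr).
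\end{equation}
List the $c$ values of $h$ in the double product as $h_1\leq\dots\leq h_c$.
Each positive integer occurs at most $r$ times, so $l\leq rh_l$. With
Lemma~\ref{lem:shifts}, this gives
\begin{equation}
\label{eq:factor}
1+\frac1{h_l}\leq\min\Bigl\{2,\,1+\frac rl\Bigr\}\leq\frac{M_l}{l}
\qquad(1\leq l\leq c).
\end{equation}
Multiplying these $c$ inequalities completes the proof.
\end{proof}

\section{Pure Resolutions}
\label{sec:pure}

We keep the notation of Section~\ref{sec:bipartite}. We also need a standard
criterion: a standard graded algebra is Cohen-Macaulay if its quotient by a
linear system of parameters has length equal to its
multiplicity~\cite[Section~4.7]{BH}.

\begin{thmC}
If the edge ideal $I$ of a bipartite graph attains the bound~\eqref{eq:HHS},
then either {\upshape(a)} $I=(x_1y_1,\dots,x_cy_c)$, or {\upshape(b)}
$I=(x_iy_j:1\leq i\leq j\leq c)$ and $\reg R/I=1$. In both cases $R/I$ is
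Cohen-Macaulay and its resolution is pure.
\end{thmC}

\begin{proof}
Equality must hold in~\eqref{eq:count} and, for every $l$,
in~\eqref{eq:factor}. Equality in~\eqref{eq:count} says that every choice of
final segments comes from a cover. In particular, $\{x_1,\dots,x_c\}$ and
$\{y_1,\dots,y_c\}$ are covers, so every edge has the form $x_iy_j$.

If $r=c$, an induced matching with $c$ edges uses all $2c$ of these vertices,
and hence contains every edge of $G$. This is case~(a), in which the Koszul
complex is a pure resolution.

If $r<c$, equality in~\eqref{eq:factor} for $l=r+1$ makes $1+1/r=h_{r+1}$ an
integer, so $r=1$. There is then a single chain, which we relabel as
$1\prec\dots\prec c$, and $e(R/I)=c+1$. Let $i<j$. The cover
$\{x_1,\dots,x_i,y_{i+1},\dots,y_c\}$ shows that $x_jy_i$ is not an edge.
Since $\{x_iy_i,x_jy_j\}$ is not an induced matching, $x_iy_j$ is an edge.
Thus $I=(x_iy_j:i\leq j)$.

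Now divide $R/I$ by the $c$ differences $x_i-y_i$ and by the $|V|-2c$
remaining variables. These are $\dim R/I$ linear forms, and the quotient is
$\Bbbk[x_1,\dots,x_c]/(x_1,\dots,x_c)^2$, of length $c+1=e(R/I)$. So $R/I$ is
Cohen-Macaulay and the forms are a regular sequence on it. Hence $R/I$ has the
same regularity as the quotient, namely $1$. As $I$ is generated by quadrics,
$\mathbb F_l$ is generated in degree $l+1$ for $1\leq l\leq c$, and the
resolution is pure.
\end{proof}

\end{document}
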